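# Relative Chow-Künneth decompositions and Prym motives of generic double coverings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that Murre's conjecture on the existence of Chow-Künneth decompositions, taken over function fields, is equivalent to its relative version for all projective morphisms from smooth complex varieties. It also implies the motivic decomposition conjecture of Corti and Hanamura up to direct factors with zero realization. In particular it gives a Chow motive for the intersection cohomology of every projective variety. No other conjecture is assumed. The main tool is unconditional: modulo a nil ideal, the relative correspondences of any such morphism are the endomorphisms of one Prym motive over a rational function field.

## Introduction

Let $f:X\to S$ be a projective morphism of complex quasi-projective varieties, with $X$ smooth of pure dimension $n$. We impose no condition on $S$ or on the fibers. The decomposition theorem [2] gives
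$$\mathbf Rf_*\mathbf Q_X\simeq\bigoplus_{i,Z}\mathrm{IC}_Z(E^i_Z)[-i],$$
where $Z$ runs over the irreducible closed subvarieties of $S$. Let $h(X/S)$ be the relative Chow motive of $X$. Following Nagel and Saito [19], a decomposition of $h(X/S)$ is called a *relative Chow-Künneth decomposition in the weak sense* if its realization separates the indices $i$, and *in the strong sense* if it separates the pairs $(i,Z)$.

The existence of a strong decomposition is the motivic decomposition conjecture. Corti and Hanamura [7] deduced it from Grothendieck's standard conjectures together with all of Murre's conjectures [18], which amount to the existence of the Bloch-Beilinson filtration [13]. Decompositions have been constructed unconditionally for special classes, such as semismall maps [8], conic bundles over surfaces [19], morphisms of threefolds [17], and certain families with Tate fibers [5]. They are often used to obtain absolute decompositions, see [10], [17], [19].

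Here we go from the absolute case to the relative one. We use only the first of Murre's conjectures, in the following form.

**(A)** *Every smooth projective variety over a finitely generated extension $K$ of $\mathbf C$ has a Chow-Künneth decomposition defined over $K$.*

**Theorem 1.** *Statement* (A) *holds if and only if every $f$ as above has a relative Chow-Künneth decomposition in the weak sense.*

Call a motive *acyclic* if its realization vanishes, and let $\mathrm{CHM}(S)$ be the category of relative Chow motives over $S$.

**Theorem 2.** *Assume* (A). *For every $f$ there are motives $M_{i,Z}\in\mathrm{CHM}(Z)$ with realizations $\mathrm{IC}_Z(E^i_Z)[-i]$, acyclic motives $P,P'\in\mathrm{CHM}(S)$, and an isomorphism*
$$h(X/S)\oplus P\cong P'\oplus\bigoplus_{i,Z}M_{i,Z}.$$

**Corollary 1.** *Assume* (A). *For every irreducible quasi-projective variety $S$, the complex $\mathrm{IC}_S[-\dim S]$ is the realization of a relative Chow motive. If $S$ is projective, its intersection cohomology is the cohomology of a Chow motive.*

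**Corollary 2.** *Assume* (A), *and assume that acyclic Chow motives over finitely generated extensions of $\mathbf C$ are zero. Then the motivic decomposition conjecture holds. In particular, it follows from Murre's conjectures alone.*

To prove these results we replace $f$ by one smooth projective variety. Suppose $S=\mathbf P^m$. Let $V$ be the affine space of quartic forms on $S$, and put $K=\mathbf C(V)$. Let $Y\to X_K$ be the double covering $y^2=f^*g$, where $g$ is the generic quartic, and let $\sigma$ be its involution. Then $Y$ is smooth and projective of dimension $n$ over $K$. Set
$$\mathrm{Prym}(Y/X_K)=(Y,(id-\sigma)/2).$$
The next statement depends on no conjecture.

**Theorem 3.** *The involution $\sigma$ is central in $\mathrm{End}\,h(Y)$. Pull-back of correspondences defines a surjective ring homomorphism*
$$\mathrm{End}\,h(X/S)\to\mathrm{End}\,\mathrm{Prym}(Y/X_K),$$
*and every element of its kernel is nilpotent.*

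Thus every decomposition of this Prym motive lifts to $h(X/S)$, however singular the fibers of $f$ are. This gives Theorem 1. For Theorem 2 we show that the only obstruction to lifting a homological motive lies in a Grothendieck group. We then remove the obstruction using hyperplane sections and an auxiliary conic bundle, which turns a condition on supports into a condition on degrees.

The construction in Theorem 3 is a variant of the Radon transform [4]; for a related motivic Fourier transform see [9]. The calculation of cycles on $Y\times Y$ follows Voisin's method for universal families [22]. We also use Kimura's nilpotence theorem [15] and the weight arguments of Bondarko [3] and Wildeshaus [23].

Section 1 collects the facts on motives and weights that we need. The proofs are given in Section 2.

## 1. Preliminaries

**1.1. Relative Chow motives.** Varieties are quasi-projective and possibly reducible. Coefficients are rational. Let $\mathrm{DM}(S)$ be the triangulated category of constructible Beilinson motives, with its six operations, base change theorems and localization triangles [6]. Isomorphisms can be tested étale locally, and extension of scalars along an algebraic field extension is faithful. If $S$ is irreducible with function field $K$, then $\mathrm{DM}(K)$ is the limit of the $\mathrm{DM}(U)$ over the dense open subsets $U$. Every object of $\mathrm{DM}(K)$ is dualizable, so every object of $\mathrm{DM}(S)$ is dualizable on some $U$.

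Put $h(X/S)=f_*\mathbf 1_X$ and $M\{a\}=M(a)[2a]$. The category $\mathrm{CHM}(S)$ consists of the direct factors of finite sums of objects $h(X/S)\{a\}$. By [14] it is the category of [7], so that
$$\mathrm{End}\,h(X/S)=\mathrm{CH}_n(X\times_SX)_{\mathbf Q}.$$
Smooth pull-backs and projective direct images preserve Chow motives. On correspondences they act by pull-back and push-forward of cycles. For $Z\subset S$ closed, we regard $\mathrm{DM}(Z)$ as a full subcategory of $\mathrm{DM}(S)$.

**1.2. Weights.** By [3], [11], $\mathrm{DM}(S)$ has a bounded weight structure with heart $\mathrm{CHM}(S)$. The shift $[1]$ raises weights by one. There is no nonzero morphism from an object of weights $\le0$ to one of weights $\ge1$. Every $M$ has a *weight decomposition*, that is, a distinguished triangle
$$M_{\le0}\to M\to M_{\ge1}\to.$$
If $M$ has weights $\ge0$, then $M_{\le0}$ is a Chow motive.

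Let $i:Z\to S$ be a closed immersion with open complement $j:U\to S$. Then $M$ has weights $\le0$ if and only if $j^*M$ and $i^*M$ do. It has weights $\ge0$ if and only if $j^*M$ and $i^!M$ do. For $M,N\in\mathrm{CHM}(S)$, the triangle $i^!N\to N\to j_*j^*N\to$ and a weight decomposition of $i^!N$ give:

(1.2.1) The map $\mathrm{Hom}(M,N)\to\mathrm{Hom}(j^*M,j^*N)$ is surjective, and each element of its kernel factors through an object of $\mathrm{CHM}(Z)$.

**1.3. Realization.** There is a realization functor $r$ from $\mathrm{DM}(S)$ to the derived category of mixed Hodge modules [20] which commutes with the six operations [21]. Let $\mathcal H^k(M)$ be the $k$-th cohomology of $r(M)$, and put $\mathcal H=\bigoplus_k\mathcal H^k$. We use the same notation for the underlying $\mathbf Q$-complexes and perverse sheaves. If $M$ has weights $\ge a$ (resp. $\le a$), then $\mathcal H^k(M)$ has weights $\ge k+a$ (resp. $\le k+a$).

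For a Chow motive $M$ we have $r(M)\simeq\bigoplus_k\mathcal H^k(M)[-k]$, and $\mathcal H(M)$ is semisimple. Its simple factors are called the *constituents* of $M$. We write $\mathcal H(M)_Z$ for the sum of those whose support is contained in $Z$.

**1.4. Homological motives.** Let $\mathcal M(S)$ be obtained from $\mathrm{CHM}(S)$ by replacing the groups of morphisms with their images in $D^b_c(S,\mathbf Q)$ and adjoining images of idempotents. Smooth pull-backs and projective direct images act on these categories.

The spaces of morphisms are finite dimensional, so the Krull-Schmidt theorem holds in $\mathcal M(S)$. The split Grothendieck group $K_0(\mathcal M(S))$ is therefore free on the indecomposable objects. An endomorphism $u$ in $\mathcal M(S)$ with $\mathcal H(u)=0$ is nilpotent. We denote by
$$G(S)\subset K_0(\mathcal M(S))$$
the subgroup generated by the classes of Chow motives.

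**1.5. Generic double coverings.** Let $S=\mathbf P^m$, and let $V$ and $K$ be as in the introduction. Let $T\to S\times V$ be the double covering $y^2=g(s)$, where $y$ lies in the total space of $\mathcal O(2)$. Then $T$ is an affine space bundle over this total space, so it is smooth over $S$. Let $\mathcal L$ be the anti-invariant part of the direct image of $\mathbf 1_T$ on $S\times V$. Define
$$F(M)=(pr_V)_*(pr_S^*M\otimes\mathcal L)\in\mathrm{DM}(V)\qquad\text{for }M\in\mathrm{DM}(S).$$
The same formula defines $F$ on constructible complexes.

The variety $\mathcal Y=X\times_ST$ is smooth and is projective over $V$. Its generic fiber is $Y$. Hence
$$F(h(X/S))_K=\mathrm{Prym}(Y/X_K),$$
and $F$ induces the homomorphism of Theorem 3.

Let $\mathcal F$ be a perverse sheaf on $S$. A general quartic $g$ is transversal to a Whitney stratification for $\mathcal F$, and $\mathcal L_g$ has monodromy $-1$ around it. So $\mathcal F\otimes\mathcal L_g$ is both the extension by zero and the full direct image of its restriction to the affine variety $\{g\ne0\}$. By Artin's vanishing theorem it has cohomology only in degree $0$. For general $g$ we thus have, functorially,

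(1.5.1) $\quad H^k(S,r(M)\otimes\mathcal L_g)=H^0(S,\mathcal H^k(M)\otimes\mathcal L_g).$

## 2. Proof of main theorems

**2.1. Proposition.** *With the notation of* (1.5), *let $M\in\mathrm{DM}(S)$ and $\gamma\in\mathrm{End}\,M$. If $F(\gamma)$ is nilpotent on a dense open subset $V^o\subset V$, then $\gamma$ is nilpotent. Likewise, a constructible complex $\mathcal F$ is zero if $F(\mathcal F)$ vanishes on a dense open subset.*

*Proof.* We use noetherian induction on a closed subset $Z$ supporting $M$. Choose a nonempty smooth irreducible open subset $U\subset Z$ on which $M$ is dualizable, and put $e=\dim U$.

It suffices to prove that $\gamma$ is nilpotent at the generic point of $U$. Indeed, after shrinking $U$ it is then nilpotent on the first term of the localization triangle
$$j_!j^*M\to M\to i^*M\to.$$
An endomorphism of a triangle which is nilpotent on two terms is nilpotent on the third. So $F(i^*\gamma)$ is generically nilpotent. Then $i^*\gamma$ is nilpotent by induction, and hence so is $\gamma$.

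Extend scalars to an algebraic closure $\Omega$ of $\mathbf C(U)$, and let $s\in U(\Omega)$ be the tautological point. By (1.1) we only have to show that $\gamma_s$ is nilpotent on $M_s\in\mathrm{DM}(\Omega)$.

Choose homogeneous coordinates such that $s=(1:0:\dots:0)$ and $x_1/x_0,\dots,x_e/x_0$ are local coordinates on $U$ at $s$. For a general quartic $g'$ put
$$g_t=x_0(x_1^3+\dots+x_e^3)+t^3g',\qquad c=(g'/x_0^4)(s)\ne0.$$
Then $g_t\in V^o$ for all but finitely many $t$.

Let $\mathcal K\in\mathrm{DM}(\mathbf G_m)$ be the anti-invariant part of the direct image of $\mathbf 1$ under the squaring map. Let $\mathcal L'$ be the corresponding object on $Z\times\mathbf G_m$ for the covering $y^2=tg_t$. The direct image of $M\otimes\mathcal L'$ on $\mathbf G_m$ is the tensor product of $\mathcal K$ with the pull-back of $F(M)$ by $t\mapsto g_t$. So $\gamma$ acts nilpotently on it over a punctured Zariski neighborhood of $0$.

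Let $W$ be the blow-up of $Z\times\mathbf A^1$ at $(s,0)$. Let $i_0:W_0\to W$ be its fiber over $t=0$, with complement $j_0$, and set
$$\Theta=i_0^*j_{0*}(M\otimes\mathcal L').$$
By proper base change, $\gamma$ acts nilpotently on $\mathbf R\Gamma(W_0,\Theta)$. Here $\mathbf R\Gamma$ and $\mathbf R\Gamma_c$ denote the two direct images in $\mathrm{DM}(\Omega)$.

The tangent space $A=T_sU\cong\mathbf A^e$ is an open subset of $W_0$, with coordinates $v_k=x_k/(tx_0)$. Near $A$, the variety $W$ is smooth over $\mathbf A^1$, and
$$tg_t=t^4x_0^4\,(v_1^3+\dots+v_e^3+g'/x_0^4).$$
So near $A$ our covering extends to a covering which is smooth over $\mathbf A^1$, with special fiber $y^2=\sum v_k^3+c$. Let $\mathcal L_A$ be the anti-invariant object on $A$ defined by this special fiber. Smooth base change and the dualizability of $M|_U$ give

(2.1.1) $\quad\Theta|_A=M_s\otimes\Lambda\otimes\mathcal L_A,\qquad\Lambda=\mathbf 1\oplus\mathbf 1(-1)[-1],$

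and $\gamma$ acts on it by $\gamma_s\otimes id$. We claim that

(2.1.2) $\quad C:=\mathbf R\Gamma_c(A,\mathcal L_A)\to\mathbf R\Gamma(A,\mathcal L_A)$ is an isomorphism.

Indeed, the closure of the cubic $\sum v_k^3+c=0$ in $\mathbf P^e$ is smooth and transversal to the hyperplane at infinity. The covering is ramified along this hyperplane because the degree is odd. Hence, étale locally at infinity, $\mathcal L_A$ has the form $\mathcal K\boxtimes N$ on $\mathbf G_m\times\mathbf A^{e-1}$. The direct image of $\mathbf 1\boxtimes N$ on $\mathbf A^1\times\mathbf A^{e-1}$ restricts on $\{0\}\times\mathbf A^{e-1}$ to an extension of $N(-1)[-1]$ by $N$. The involution $z\mapsto-z$ of $\mathbf A^1$ acts trivially on both terms. Taking anti-invariant parts, we see that the direct image of $\mathcal K\boxtimes N$ is its extension by zero. This proves (2.1.2).

By (2.1.1) and (2.1.2), the composition
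$$\mathbf R\Gamma_c(A,\Theta)\to\mathbf R\Gamma(W_0,\Theta)\to\mathbf R\Gamma(A,\Theta)$$
is an isomorphism. Both arrows commute with $\gamma$. Therefore $\gamma_s\otimes id$ is nilpotent on $M_s\otimes\Lambda\otimes C$.

The trace of $id_C$ is the Euler characteristic of the complement of the affine cubic in $A$, which is $(-2)^e\ne0$. So $\mathbf 1$ is a direct factor of $\Lambda\otimes C\otimes C^\vee$, and $\gamma_s$ is nilpotent.

For the last assertion, suppose $\mathcal F\ne0$. Apply the same local argument to $\gamma=id$ at a general closed point $s$ of a component of the support of $\mathcal F$. It gives $\mathcal F_s=0$, which is a contradiction.

**2.2. Proof of Theorem 3.** The assertion on the kernel follows from (2.1). For the other two assertions we calculate the cycles on
$$\mathcal Y\times_V\mathcal Y=\{(x,y,x',y',g)\mid y^2=g(f(x)),\ y'^2=g(f(x'))\}.$$

Two distinct points impose independent conditions on quartics. So over $(X\times X)\setminus(X\times_SX)$ this scheme is an affine space bundle over the vector bundle with coordinates $y,y'$. All cycle classes on this open part are therefore pulled back from $X\times X$.

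The complement is the union of the closed subsets $y'=y$ and $y'=-y$. Both are isomorphic to $(X\times_SX)\times_ST$, and all cycle classes on the latter are pulled back from $X\times_SX$.

Now restrict to the generic point of $V$ and use the localization sequence for Chow groups. We find that every element of $\mathrm{End}\,h(Y)$ has the form
$$\gamma_Y+\sigma\circ\gamma'_Y+\delta.$$
Here $\gamma_Y,\gamma'_Y$ are the pull-backs of elements $\gamma,\gamma'\in\mathrm{End}\,h(X/S)$, and $\delta$ is pulled back from $X\times X$. The first two terms commute with $\sigma$, and $\sigma\delta=\delta\sigma=\delta$. Thus $\sigma$ is central, and the displayed element acts on the Prym motive as $F(\gamma-\gamma')$. This proves Theorem 3.

**2.3. Proof of Theorem 1.** Assume (A). By compactification and resolution of singularities, we may suppose that $X$ and $S$ are projective. A closed embedding then reduces us to $S=\mathbf P^m$.

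Take Chow-Künneth projectors $\pi_k$ for $Y$. Since $\sigma$ is central, they induce orthogonal idempotents of the Prym motive whose sum is the identity. Such a system lifts along any surjection with nil kernel. Theorem 3 therefore gives orthogonal idempotents $\pi_{f,k}\in\mathrm{End}\,h(X/S)$ whose sum is the identity.

For $l\ne k$, let $\mathcal F$ be the image of $\mathcal H^l(\pi_{f,k})$. By (1.5.1), $F(\mathcal F)$ vanishes generically. So $\mathcal F=0$ by (2.1), and the $\pi_{f,k}$ form a decomposition in the weak sense. Note that (A) was used only for $Y$.

Conversely, a smooth projective variety over a finitely generated extension of $\mathbf C$ is the generic fiber of a smooth projective morphism of smooth complex varieties. A weak decomposition for this morphism restricts to a Chow-Künneth decomposition of the generic fiber.

*From now on we assume* (A).

**2.4. Lemma.** *Over every finitely generated extension $K$ of $\mathbf C$, homological motives form a semisimple abelian category.*

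*Proof.* By [12] it suffices to show that homological and numerical equivalence agree. Since $\overline K\cong\mathbf C$, we may work over $\mathbf C$. By [16] it is then enough to prove the standard conjecture of Lefschetz type.

Let $W$ be a smooth connected projective variety of dimension $d$, with ample class $L$. We first show:

(2.4.1) For $k\le d-2$, the map $L:H^k(W)\to H^{k+2}(W)$ has an algebraic left inverse.

Replacing $L$ by a multiple, we may assume that it is very ample and that the generic hyperplane section $\iota:W'\to W$ has nonzero vanishing cohomology. The fiber square of the universal hyperplane section, taken over the affine space of linear forms, is a vector bundle over the complement of the diagonal in $W\times W$. As in (2.2), the $k$-th Künneth projector of $W'$ can therefore be written as
$$a\cdot id+\iota^*\gamma\,\iota_*\qquad\text{with }a\in\mathbf Q,\ \gamma\in\mathrm{CH}^{d-1}(W\times W)_{\mathbf Q}.$$
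The vanishing cohomology is the kernel of $\iota_*$ in degree $d-1\ne k$. Evaluating on it gives $a=0$. So $\iota^*\gamma L=\iota^*$ on $H^k(W)$, and (2.4.1) follows from the weak Lefschetz theorem.

The Künneth projectors are algebraic by (A). Hence, by [12], numerical motives form a graded Tannakian category after the usual change of signs, and numerically trivial endomorphisms of homological motives are nilpotent. Choose a fiber functor $\omega$ on numerical motives.

Let $k<d$, and suppose that $L^{d-k}v=0$ for some nonzero $v\in\omega(h^k(W))$. Let $l<d-k$ be maximal with $L^lv\ne0$. Then
$$\sum_{a=0}^l(-1)^aL^av\otimes L^{l-a}v$$
is nonzero and is killed by $L\otimes1+1\otimes L$. Its degree is $2k+2l\le2d-2$, which contradicts (2.4.1) for $W\times W$.

So $L^{d-k}$ is injective on $\omega(h^k(W))$. Its source and target have the same rank, so it is an isomorphism of numerical motives. By nilpotence it is an isomorphism of homological motives, as required.

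The next lemma is essentially the decomposition theorem of [7] for Grothendieck motives. We include a proof in the present setting.

**2.5. Lemma.** (i) *The constituents of an indecomposable object of $\mathcal M(S)$ all have the same degree and the same support. An object whose constituents are supported in a closed subset $Z$ comes from $\mathcal M(Z)$.*

(ii) *For every morphism $u$ of $\mathcal M(S)$ there is a morphism $v$ with $\mathcal H(uvu)=\mathcal H(u)$. In particular, $u$ is invertible if $\mathcal H(u)$ is.*

*Proof.* We use noetherian induction on $S$. Let $M\in\mathrm{CHM}(S)$. By Theorem 1, the projectors of $\mathcal H(M)$ onto the $\mathcal H^k(M)$ are induced by endomorphisms of $M$.

Let $i:Z\to S$ be a proper closed subset. A weight decomposition of $i^!M$ gives a morphism $\alpha:B\to M$ with $B\in\mathrm{CHM}(Z)$. By the decomposition theorem, $\mathcal H^k(M)_Z$ lifts to a direct factor of $\mathcal H^k(i^!M)$. This factor has weight $k$, so it maps to zero in $\mathcal H^k((i^!M)_{\ge1})$. Hence $\mathcal H(\alpha)$ has image $\mathcal H(M)_Z$. Dually, there is $\beta:M\to B'$ with $B'\in\mathrm{CHM}(Z)$ such that $\mathcal H(\beta)$ is injective on $\mathcal H(M)_Z$.

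Apply (ii) on $Z$ to $\beta\alpha$, obtaining $v:B'\to B$. Then $\mathcal H(\alpha v\beta)$ is the projector onto $\mathcal H(M)_Z$. The projectors for degrees and supports are central, and the kernel of $\mathcal H$ on endomorphisms in $\mathcal M(S)$ is nil. Assertion (i) follows.

For (ii) we may treat each support separately. Proper closed supports are covered by induction. If $S$ is irreducible and is the support, Lemma (2.4) gives $v$ at the generic point, and (1.2.1) extends it to $S$. The equality $\mathcal H(uvu)=\mathcal H(u)$ then holds on a dense open subset. It holds on $S$ because all constituents have support $S$.

For $N\in\mathcal M(S)$, we can now define its part $\tau_kN$ of degree $k$ and its part $N_Z$ supported in $Z$. Both are unique up to isomorphism.

**2.6. Proposition.** *Let $\mathfrak a$ be the ideal of morphisms in $\mathrm{CHM}(S)$ which factor through an acyclic Chow motive.*

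(i) *If $\varepsilon$ is an endomorphism in $\mathrm{CHM}(S)$ with $\mathcal H(\varepsilon)=0$, then some power of $\varepsilon$ belongs to $\mathfrak a$.*

(ii) *Every acyclic object of $\mathrm{DM}(S)$ is a successive extension of shifts of acyclic Chow motives, and has a weight decomposition with acyclic terms.*

*Proof.* We first deduce (ii) on $S$ from (i) on $S$. After a shift, let $M$ be acyclic with weights in $[0,b]$, where $b>0$. Choose a weight decomposition
$$M_0\xrightarrow{\ u\ }M\to M_{\ge1}\to.$$
Choose also a weight decomposition of $M_{\ge1}[-1]$, with first term $M_1$. We obtain a morphism of Chow motives $d:M_1\to M_0$ with $ud=0$.

Since $M$ is acyclic, $\mathcal H^k(M_{\ge1}[-1])\cong\mathcal H^k(M_0)$ is pure of weight $k$. So $\mathcal H(d)$ is surjective by (1.3). Lemma (2.5) gives $v$ with $\mathcal H(dv)=id$. By (i), a power of $id-dv$ factors through an acyclic Chow motive $P$. Since $u=u(id-dv)$, the morphism $u$ factors through a morphism $P\to M$.

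Let $M'$ be the cone of $P\to M$. It is acyclic with weights in $[0,b]$. Every morphism from a Chow motive to $M$ factors through $u$, and hence through $P$. It follows that there is no nonzero morphism from a Chow motive to $M'$. Thus $M'$ has weights in $[1,b]$. Induction on $b$ and the octahedral axiom give (ii).

We now prove (i) by noetherian induction. Let $\varepsilon\in\mathrm{End}\,M$, and let $K$ be the function field of a component of $S$. The quotient $\mathrm{CHM}(K)/\mathfrak a$ is a rigid tensor category with $\mathrm{End}\,\mathbf 1=\mathbf Q$. By (A), the motive of a smooth projective variety over $K$ is the sum of an even part and an odd part. High exterior powers of the first and high symmetric powers of the second are acyclic, so they vanish in the quotient.

Thus $M_K$ is a direct factor of an object which is finite dimensional in the quotient. Numerically trivial endomorphisms of finite dimensional objects are nilpotent, by [15] and its categorical form in [1, §9]. Hence, over a nonempty open subset $j:U\to S$, some power $\varepsilon^a$ factors through an acyclic $P\in\mathrm{CHM}(U)$.

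Let $i:Z\to S$ be the complement of $U$. By (ii) on $Z$, there is a weight decomposition
$$A\to i^*j_*P\to B\to$$
with $A,B$ acyclic. Define $\overline P$ by the triangle $\overline P\to j_*P\to B\to$. Then
$$j^*\overline P=P,\qquad i^*\overline P=A,\qquad i^!\overline P=B[-1].$$
So $\overline P$ is an acyclic Chow motive by (1.2).

Extend the factorization of $\varepsilon^a$ to $S$. By (1.2.1) we get
$$\varepsilon^a\equiv\beta\alpha\pmod{\mathfrak a},\qquad M\xrightarrow{\ \alpha\ }N\xrightarrow{\ \beta\ }M,\qquad N\in\mathrm{CHM}(Z).$$
Then $\mathcal H(\beta\alpha)=0$, and hence $\mathcal H((\alpha\beta)^2)=0$. By induction a power of $\alpha\beta$ belongs to $\mathfrak a$. The same then holds for $\beta\alpha$ and for $\varepsilon$.

**2.7. Lemma.** (i) *If $N\in\mathcal M(S)$ and $[N]\in G(S)$, then $N$ is isomorphic to the image of a Chow motive. If $N$ is supported in $Z$, this motive can be chosen in $\mathrm{CHM}(Z)$.*

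(ii) *If two Chow motives $A,B$ become isomorphic in $\mathcal M(S)$, then $B\oplus P\cong A\oplus P'$ for some acyclic Chow motives $P,P'$.*

*Proof.* Let $u:A\to B$ be a morphism of Chow motives having a left inverse in $\mathcal M(S)$. Represent this left inverse by $v:B\to A$. By (2.6), a power of $id-vu$ factors through an acyclic Chow motive $P$. Expanding this power gives
$$id_A=v'u+\beta\alpha,\qquad A\xrightarrow{\ \alpha\ }P\xrightarrow{\ \beta\ }A.$$
So $(u,\alpha)$ is split injective, and $B\oplus P\cong A\oplus M$ for some Chow motive $M$.

If $u$ is invertible in $\mathcal M(S)$, then $M$ is acyclic. This proves (ii). If $[N]=[B]-[A]$, then $A\oplus N\cong B$ in $\mathcal M(S)$. Take for $u$ a lift of the inclusion of $A$. Then $M$ lifts $N$ by the Krull-Schmidt theorem.

Suppose finally that $N$ is supported in $Z$, and use the notation of (1.2). By [3], we have $K_0(\mathrm{DM}(S))=K_0(\mathrm{CHM}(S))$, and similarly for $Z$. In this group
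$$[M]=[j_!j^*M]+[i^*M].$$
The object $j_!j^*M$ is acyclic, so its class maps to zero in $K_0(\mathcal M(S))$ by (2.6)(ii). Hence $[N]\in G(Z)$, and we can apply the preceding argument on $Z$.

**2.8. Towers.** A *tower* over a projective variety $S$ is a sequence of morphisms of projective varieties
$$X\to S_1\xrightarrow{\ g_2\ }S_2\to\cdots\xrightarrow{\ g_p\ }S_p=S,$$
with $X$ smooth and equidimensional. Define homological motives, up to isomorphism, by
$$N_{a_1}=\tau_{a_1}h(X/S_1),\qquad N_{a_1,\dots,a_k}=\tau_{a_1+\dots+a_k}\,(g_k)_*N_{a_1,\dots,a_{k-1}}.$$
We call the objects $N_{a_1,\dots,a_p}\in\mathcal M(S)$ the *pieces* of the tower. Only finitely many are nonzero. If we omit $S_k$ for some $k<p$, the pieces of the shorter tower are the direct sums of the original pieces with $a_k+a_{k+1}$ and all the other indices fixed.

**2.9. Proposition.** *The class of every piece of a tower over $S$ belongs to $G(S)$.*

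*Proof.* We use induction on $p$ and then on $\dim X$, starting with $X$ empty. The case $p=1$ is Theorem 1. Let $p\ge2$, and use Theorem 1 to lift each $N_i$ to a direct factor $M_i$ of the Chow motive $h(X/S_1)$.

Put $Q=K_0(\mathcal M(S))/G(S)$, and let $\mathbf L$ be the automorphism of $Q$ given by the twist $\{-1\}$. Fix the indices $a_4,\dots,a_p$, and set
$$u_a=\sum_{i,b}[N_{i,a,b,a_4,\dots,a_p}]\,x^iy^b\in Q[x^{\pm1},y^{\pm1}].$$
If $p=2$, omit $b$ and put $y=1$. We have to show that all the $u_a$ vanish. First,

(2.9.1) $\quad\sum_ax^au_a=0,\qquad\sum_ay^au_a=0.$

The first equality is the induction hypothesis for the tower without $S_1$. For $p\ge3$, the second is the induction hypothesis for the tower without $S_2$. For $p=2$, it holds because $(g_2)_*M_i$ is a Chow motive.

Let $H\subset S_1$ be a general hyperplane section. The relative hard Lefschetz theorem [2] for $g_2$ and the class of $H$, together with (2.5)(ii), gives $N_{i,a}\cong N_{i,-a}\{-a\}$. Hence

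(2.9.2) $\quad u_a=\mathbf L^au_{-a}.$

The inverse image $X'$ of $H$ in $X$ is smooth. Denote by $N'$ the objects attached to the tower $X'\to H\to S_2\to\cdots\to S$. The restriction $M_i|_H$ is a direct factor of $h(X'/H)$. Its realization has perverse degree $i-1$ because $H$ is general. So it lifts $N'_{i-1}$.

The morphism $S_1\setminus H\to S_2$ is affine. By Artin's theorem, the restriction morphism
$$(g_2)_*M_i\to(g_2)_*(M_i|_H)$$
induces an isomorphism on $\mathcal H^{i+a}$ for $a\le-2$. By (2.5)(ii), $N_{i,a}\cong N'_{i-1,a+1}$ for these $a$. The induction hypothesis for $X'$ and (2.9.2) now give $u_a=0$ for $|a|\ge2$.

Subtracting the two equalities (2.9.1), we are left with
$$\bigl(x^{-1}-y^{-1}+\mathbf L(x-y)\bigr)u_{-1}=0.$$
Looking at the lowest power of $x$, we get $u_{-1}=0$. Then $u_1=0$ by (2.9.2), and $u_0=0$ by (2.9.1).

**2.10. Proposition.** *Let $N$ be a piece of a tower over $S=\mathbf P^m$, and let $D\subset S$ be a hypersurface. Then $N_D$ is also a piece of a tower over $S$.*

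*Proof.* Let $\rho:\widetilde S\to S\times\mathbf P^1$ be the blow-up of $D\times\{0\}$. The projection $q:\widetilde S\to S$ is a conic bundle with discriminant $D$. The inverse image of $D$ is the union of two $\mathbf P^1$-bundles over $D$, meeting along a section $\Gamma$. One of them is the exceptional divisor $\pi:E\to D$. The morphism $q$ is smooth on $U=\widetilde S\setminus\Gamma$.

Let $N=N_{a_1,\dots,a_p}$, and put $d=\sum a_k$. Pull the tower back by $q$. Replace its first term by a resolution of the closure of the smooth open subset $X\times_SU$, leaving this subset unchanged. Let $\widetilde N$ be the piece of the new tower with indices $(a_1+1,a_2,\dots,a_p)$. It has degree $d+1$, and base change gives
$$\widetilde N|_U\cong(q|_U)^*N.$$

Write $\widetilde N=N'\oplus N''$, where $N'$ collects the indecomposable factors whose support is contained in $E$ but not in $\Gamma$. Both $N'$ and $\pi^*N_D$ restrict on $U$ to the part of $(q|_U)^*N$ supported in $E\cap U$. By (1.2.1), an isomorphism between these restrictions extends to a morphism on $\widetilde S$. Neither object has a constituent supported in $\Gamma$, so the extension is an isomorphism by (2.5)(ii). Identifying $D$ with $D\times\{0\}$, we get
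$$\rho_*N'\cong N_D\oplus N_D\{-1\}.$$

We claim that $\tau_d\,\rho_*N''=0$. Otherwise there is a constituent $\mathcal F$ of $N''$ such that ${}^pR^{-1}\rho_*\mathcal F$ has a simple subobject $\mathcal G$. This subobject is supported in $D\times\{0\}$, since $\rho$ is an isomorphism elsewhere. The fibers of $\rho$ have dimension at most one, so $-1$ is the lowest perverse degree of $\mathbf R\rho_*\mathcal F$. Adjunction then gives a nonzero morphism $\pi^*\mathcal G[1]\to\mathcal F$. Both perverse sheaves are simple, so they are isomorphic. Thus the support of $\mathcal F$ is contained in $E$ but not in $\Gamma$, contrary to the definition of $N''$.

We conclude that $\tau_d\,\rho_*\widetilde N\cong N_D$. Prolong the new tower by $\widetilde S\to S\times\mathbf P^1\to S$. Then $N_D$ is its piece with indices $(a_1+1,a_2,\dots,a_p,-1,0)$.

**2.11. Proof of Theorem 2.** As in (2.3), we may assume that $X$ and $S$ are projective. Embed $S$ in $\mathbf P^m$, and put $N=\tau_ih(X/\mathbf P^m)$. This is a piece of a tower of length one.

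Every closed subset $Z\subset\mathbf P^m$ is a finite intersection of hypersurfaces. Applying (2.10) repeatedly and then (2.9), we get $[N_Z]\in G(\mathbf P^m)$.

Suppose $Z$ is irreducible, and let $Z'$ be the union of the supports of constituents of $N$ which are properly contained in $Z$. The factor of $N$ with realization $\mathrm{IC}_Z(E^i_Z)[-i]$ has class $[N_Z]-[N_{Z'}]$. By (2.7)(i), it lifts to a motive $M_{i,Z}\in\mathrm{CHM}(Z)$. We take $M_{i,Z}=0$ when $E^i_Z=0$.

The Chow motives $h(X/S)$ and $\bigoplus M_{i,Z}$ are isomorphic in $\mathcal M(S)$. Theorem 2 now follows from (2.7)(ii).

**2.12. Proof of Corollaries 1 and 2.** For Corollary 1, apply Theorem 2 to a projective resolution of $S$ and take $M_{\dim S,S}$. If $S$ is projective, take its direct image to a point.

Under the hypotheses of Corollary 2, an acyclic relative Chow motive vanishes at the generic points of $S$. It is therefore a Chow motive over a proper closed subset, and it is zero by noetherian induction. So $P=P'=0$ in Theorem 2, which gives a decomposition in the strong sense. Finally, Murre's conjectures over the fields in question include (A). They also imply that homologically trivial correspondences are nilpotent [13], and hence that acyclic Chow motives vanish.

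**2.13. Remark.** Statement (A) itself remains open. The proof uses projectors defined over function fields, and we do not know whether Chow-Künneth decompositions over $\mathbf C$ alone would suffice. We also do not know whether (A) allows one to remove the acyclic terms in Theorem 2. No such terms occur in Theorem 1 or Corollary 1.
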